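\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}

\title[Cylinders in Fano three-folds of genus seven]{Base points of cylinders in\\ Fano three-folds of genus seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{abstract}
Every mobile anti-canonical boundary on a general prime Fano three-fold of genus seven is log canonical outside an explicit curve, and any cylinder in the three-fold is based on this curve.
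\end{abstract}

\maketitle

This note concerns the existence of a cylinder, that is, an open subset of form $U\times\bA^1$, in a smooth complex Fano three-fold. A Fano three-fold with a cylinder is rational. Cheltsov, Park, Prokhorov and Zaidenberg asked whether every smooth rational Fano variety has a cylinder, and proposed the prime three-folds of genus $7$ as counter-examples \cite[Question 1.3, Conjecture 3.13]{CPPZ}. Cylinders in genus $9$ and $10$ were found by Kishimoto, Prokhorov and Zaidenberg \cite{KPZ} for special members, and by Virin \cite{V} for all members. Alves da Silva, Figueroa, Moraga and Y\'a\~nez \cite{AFMY} obtained a cylinder in the general member of every rational family except that of genus $7$. They also proved that a general three-fold of genus $7$ is not of cluster type, by bounding the order of a mobile system along the log canonical places of the hyperplane sections of coregularity zero. To exclude a cylinder, one needs such a bound along an arbitrary divisor. We establish it for every divisor whose centre is not contained in one explicit curve.

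\begin{theorem}\label{thm:main}
Let $X$ be a general prime Fano three-fold of genus $7$. Then the surface swept out by the lines in $X$ contains a closed subset $\Xi$ of dimension at most one with the following properties.
\begin{enumerate}
\item\label{itm:main:lc}
For any linear system $\cM\subset|-mK_X|$ without fixed components, the pair $(X,\frac{1}{m}\cM)$ is log canonical outside $\Xi$.
\item\label{itm:main:cyl}
If $X$ contains a cylinder $U\times\bA^1$, then the point at infinity of its general fibre $\bA^1$ lies on $\Xi$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} falls short of the non-existence of a cylinder in $X$. That would follow from log canonicity along $\Xi$, which we have not proved.

We count the graded pieces of a valuation after a projection to a plane. This yields linear inequalities for the contact of the valuation with curves, which refine those of Corti \cite{C} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. They are then compared with the degrees of the self-intersection of $\cM$ on the Sarkisov links from a line and from a conic.

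\medskip
Throughout, $X\subset\bP^8$ is a general prime Fano three-fold of genus $7$ and $H=-K_X$, so $H^3=12$. We use the following known facts. $X$ is a linear section of the spinor ten-fold $\Sigma\subset\bP^{15}$ \cite{M}, so it is cut out by quadrics, and it contains no plane. Its lines form an irreducible curve and sweep out a surface $R\in|7H|$. Each line meets finitely many others, and a general line meets eight. The Hilbert scheme of conics is a smooth irreducible surface and the conics cover $X$. See \cite[Section 2]{IM}, \cite[Chapter 4]{IP}, \cite{KPS}. In particular a smooth conic has normal bundle $\cO^{\oplus2}$ or $\cO(1)\oplus\cO(-1)$. We call it \emph{special} in the latter case. Special conics form a family of dimension at most one.

Let $Y\to X$ be the blow-up of a line with normal bundle $\cO\oplus\cO(-1)$ or of a smooth conic. We write $E$ for the exceptional divisor, $\sigma$ for a minimal section of $E$, and $f$ for a fibre. The divisor $L:=-K_Y=H-E$ is free. A smooth conic meets only finitely many lines. Indeed, otherwise $L$ would contract the strict transform $7H-kE$ of $R$, whereas $L^2(7H-kE)=70-4k\neq0$. By \cite[Sections 4.3, 4.4]{IP}, \cite[Theorem 9.3]{P}, \cite{T}, the strict transforms of the lines meeting the centre can be flopped to a smooth three-fold $Y^+$ of Picard number two, described as follows.
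\begin{itemize}
\item
For a line, $F:=H-2E$ defines a fibration $Y^+\to\bP^1$ in del Pezzo surfaces of degree $5$.
\item
For a conic, $F:=2H-3E$ defines the blow-up of a smooth quadric along a curve of degree $10$. On $Y^+$ one has $(L^2F,LF^2,F^3)=(8,6,2)$.
\end{itemize}
In both cases $|F|$ is free on $Y$ outside the flopping curves.

We call a line \emph{regular} if its normal bundle is $\cO\oplus\cO(-1)$ and every member of the pencil cut by $|F|$ on $E\simeq\bF_1$ is reduced and irreducible. Then $\sigma$ meets no flopping curve, because $F\cdot\sigma=1$. We call a point $p\in X$ \emph{good} if either it lies on no line, or it lies on exactly one line $\ell$ and
\begin{itemize}
\item
$\ell$ is regular,
\item
$p$ lies on no special conic, and
\item
the fibre of $Y^+\to\bP^1$ through the point of $\sigma$ over $p$ is smooth and has no line through that point.
\end{itemize}
We define $\Xi$ as the closure of the set of points which are not good. The main part of Theorem \ref{thm:main} is the following.

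\begin{theorem}\label{thm:good}
For any $\cM\subset|mH|$ without fixed components, $(X,\frac{1}{m}\cM)$ is log canonical at every good point.
\end{theorem}

We first bound the size of $\Xi$.

\begin{lemma}\label{lem:Xi}
$\dim\Xi\le1$.
\end{lemma}

\begin{proof}
We show that a general line $\ell$ is regular. The anti-canonical pencil cut by $|F|$ on $E$ has eight simple base points, given by the lines meeting $\ell$. Fix $\ell\subset\Sigma$. The lines in $\Sigma$ meeting $\ell$ form an irreducible family, and the planes which they span with $\ell$ form an irreducible subvariety of $\bP^{13}$. Our eight lines correspond to a general linear section of it. By the uniform position theorem \cite[Chapter III]{ACGH}, their monodromy is the full symmetric group.

Regard $E$ as the blow-up of $\bP^2$ at a point. A reducible or non-reduced member of the pencil contains $\sigma$, a fibre, or the pull-back of a line missing that point. These curves would carry exactly one, two and three base points respectively. By the monodromy, such a curve would then carry all the eight, which is absurd. Hence only finitely many lines are not regular.

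A regular line meets finitely many lines. The generic fibre of its fibration is a quintic del Pezzo surface with Picard group generated by $L$. The sum of the geometric lines through the rational point $\sigma$ is a Galois invariant divisor of degree at most two, so it is zero. Thus the third condition fails at only finitely many points of the line. Finally each special conic meets $R$ in a finite set.
\end{proof}

We prepare the local estimates. For a divisorial valuation $v$ centred at a smooth point of dimension $d$, we write $A(v)$ for its log discrepancy, $\fa_k$ for the ideal of functions of value $\ge k$, and $\vol v=\lim d!\,k^{-d}\dim\cO/\fa_k=\lim k^{-d}e(\fa_k)$.

For such a valuation $\omega$ on a surface, set $V(\omega)=1/\vol\omega$. By \cite[Chapter 3]{FJ},
\begin{align}\label{eqn:surface}
\omega(C)\,\omega(C')\le V(\omega)\,(C\cdot C'),\qquad \omega(f)+V(\omega)/\omega(f)\le A(\omega)
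\end{align}
for curves $C,C'$ and a smooth curve $f$. The first is an equality when $C'$ is a general member of a sufficiently divisible valuation ideal.

\begin{lemma}\label{lem:volume}
Let $x,y,z$ be local coordinates at the centre of $v$ on a three-fold, and $\bar v$ the restriction of $v$ to the $(x,y)$-plane. Set $\epsilon=A(v)-A(\bar v)$. Then $\epsilon\ge v(z)$ and $\vol v\ge1/(\epsilon V(\bar v))$.
\end{lemma}

\begin{proof}
$A(v)$ and $A(\bar v)$ are the orders of $dx\wedge dy\wedge dz$ and $dx\wedge dy$ relative to generators of the logarithmic top forms. These orders are unchanged by finite extensions. Let $t$ be algebraic over $\bC(x,y)$ and extend $v$. The equality
\begin{align*}
dx\wedge dy\wedge dz=(z-t)\,dx\wedge dy\wedge d\log(z-t)
\end{align*}
gives $v(z-t)\le\epsilon$. Hence a polynomial in $z$ of degree $l$ with leading coefficient $g(x,y)$ has value at most $\bar v(g)+l\epsilon$. So $\dim\cO/\fa_k$ is at least the sum over $l\ge0$ of the colengths of the valuation ideals of $\bar v$ of order $k-l\epsilon$. This sum is asymptotic to $k^3/(6\epsilon V(\bar v))$.
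\end{proof}

\begin{lemma}\label{lem:restrict}
Let $v$ be centred at a point of a smooth divisor $E$ in a smooth variety, and $D$ an effective $\bQ$-divisor not containing $E$. Let $g$ be a function with $g|_E\neq0$ which has the greatest value among the functions with the same restriction to $E$. Then there exists a divisorial valuation $\omega$ on $E$, with the same centre, such that
\begin{align*}
\omega(g)\ge v(g),\qquad \omega(D|_E)\ge v(D),\qquad A(\omega)+\omega(g)\le A(v)-v(E)+v(g).
\end{align*}
\end{lemma}

\begin{proof}
Take $k$ sufficiently divisible and set $\lambda=(A(v)-v(E)+v(g))/k$. Every element of the adjoint ideal of $\fa_k^\lambda$ along $E$ has value $>\lambda k+v(E)-A(v)=v(g)$. This ideal surjects onto the multiplier ideal of $(\fa_k\cO_E)^\lambda$ by local vanishing, as in \cite[Sections 9.3.E, 9.5.A]{L}. So $g|_E$ is outside the multiplier ideal, and some $\omega$ with $\omega(\fa_k\cO_E)=k$ satisfies the last inequality. The other two hold because $\fa_k$ contains the powers of value $k$ of $g$ and of an equation of a multiple of $D$.
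\end{proof}

Let $v$ be centred at a point $o$ of a smooth three-fold with maximal ideal $\fm$. Let $M_1,M_2$ be effective $\bQ$-divisors without common components such that $v(M_i)>T>0$, and set $Z=M_1\cdot M_2$. For a curve $\Gamma$ we define
\begin{align*}
c(\Gamma):=\frac{1}{T^2\vol v}\inf_{g\in\fm}\frac{(g\cdot\Gamma)_o}{v(g)},
\end{align*}
and extend $c$ linearly to cycles. The infimum is approached by general elements $g$ of $\fa_k$ for divisible $k$. Since $(M_1\cdot M_2\cdot g)_o\ge v(M_1)v(M_2)k\vol v$, we have
\begin{align}\label{eqn:contact}
c(Z)>1.
\end{align}
If a projection $\pi$ as in Lemma \ref{lem:volume} is finite on $\Gamma$, then the functions pulled back from the plane give, by (\ref{eqn:surface}) and Lemma \ref{lem:volume},
\begin{align}\label{eqn:project}
c(\Gamma)\le\frac{\bar v(\pi_*\Gamma)}{V(\bar v)\,T^2\vol v}\le\frac{\epsilon\,\bar v(\pi_*\Gamma)}{T^2}.
\end{align}

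\begin{lemma}\label{lem:local}
Let $E\ni o$ be a smooth divisor contained in neither $M_i$, and $w=v(E)$. Suppose that $T=A(v)-(1-s)w$ with $s>0$. Set $s_0=\min\{s,1\}$ and $c_E=1/(wT^2\vol v)$. Let $C$ be an effective cycle of curves in $E$.
\begin{enumerate}
\item\label{itm:out}
A curve $\Gamma\not\subset E$ has $c(\Gamma)\le(\Gamma\cdot E)_o\,c_E$. If $v(\fm)=w$, then $c(\Gamma)\le c_E\mult_o\Gamma$.
\item\label{itm:mult}
$4c_E\le1$ and $4s\,c(C)\le(1-4c_E)\mult_oC$.
\item\label{itm:tangent}
If $j\,v(\fm)<w$ for a positive integer $j$, then $(4+4js_0)c_E\le1$.
\item\label{itm:lct}
$4s_0\,c(C)\le1/\lct_o(E,C)$.
\end{enumerate}
Let moreover $f\subset E$ be a smooth curve through $o$, defined by a function $x$ of the greatest possible value $u$. Let $j$ be a positive integer with $j=1$ or $ju<w$. Write $M_1|_E=b'f+D$ with $f\not\subset D$, and take $b\ge b'$ and $d\ge(D\cdot f)_o$.
\begin{enumerate}
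\setcounter{enumi}{4}
\item\label{itm:maximal}
If $ju<w$, $b'\le j+1$ and $(D\cdot f)_o\le1$, then $s<1$.
\item\label{itm:psi}
If $\max\{1,d\}<b\le(j+1)d$ and $f\not\subset C$, then
\begin{align*}
\psi s\,c(C)\le(C\cdot f)_o\qquad\textrm{for}\ \ \psi=4b(b-d)/(b-1)^2.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{itm:out}) follows from the definition. Let $y$ define $E$. We project by $(x,y)$, where $x$ restricts to a coordinate on $E$, and write $V(\bar v)=w\xi$. Then $\xi\ge v(x)$ and $A(\bar v)\ge w+\xi$ by (\ref{eqn:surface}). As $T=\epsilon+A(\bar v)-(1-s)w$, Lemma \ref{lem:volume} gives
\begin{align}\label{eqn:Q}
T^2\vol v\ge\frac{4(A(\bar v)-(1-s)w)}{w\xi}\ge\frac{4}{w}+\frac{4s}{\xi}.
\end{align}
The cycle $\pi_*C$ is $(C\cdot x)_o$ times the axis $y=0$, so $c(C)\le(C\cdot x)_o/(\xi T^2\vol v)$ by (\ref{eqn:project}). A general $x$ yields (\ref{itm:mult}).

For (\ref{itm:tangent}), take $v(x)=v(\fm)$. Apply Lemma \ref{lem:restrict} to $\bar v$, the axis $y=0$, the function $x^j$ and a general member of a valuation ideal of $\bar v$. We obtain a multiple $\omega$ of the order on the axis with $\omega(x)\ge\xi$ and $(j+1)\omega(x)\le A(\bar v)$. Combined with $A(\bar v)\ge w+\xi$, this gives $A(\bar v)-(1-s)w\ge(1+js_0)\xi$. We conclude by (\ref{eqn:Q}).

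For (\ref{itm:lct}), project instead by two functions which are coordinates on $E$. Then $\epsilon\ge w$, so $T\ge A(\bar v)+s_0\epsilon$ and $T^2\ge4s_0\epsilon A(\bar v)$. Use (\ref{eqn:project}) and $\bar v(\pi_*C)\le A(\bar v)/\lct_o(E,C)$.

For the rest, set $A'=A(v)-w$, so $T=A'+sw$. Apply Lemma \ref{lem:restrict} to $x^j$ and $M_1$. By (\ref{eqn:surface}), whenever $b\le(j+1)d$,
\begin{align*}
T<b\,\omega(f)+d\,(A(\omega)-\omega(f))\le d(A'+ju)-((j+1)d-b)\,\omega(f)\le dA'+(b-d)u.
\end{align*}
The choice $(b,d)=(j+1,1)$ gives (\ref{itm:maximal}). For (\ref{itm:psi}), project by $(x,y)$ and set $\xi'=A'-\xi\ge\epsilon$. Then $T=\xi+\xi'+sw<b\xi+d\xi'$, that is, $(b-1)T>(b-d)\xi'+bsw$. Hence $T^2\ge\psi sw\epsilon$, and (\ref{eqn:project}) concludes the proof.
\end{proof}

We write $Z=Z_E+Z'$, where $Z_E$ is the part contained in $E$, and set $n=(Z'\cdot E)_o$. By Lemma \ref{lem:local}(\ref{itm:mult}),
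\begin{align}\label{eqn:four}
c(Z_E)+nc_E\le1\qquad\textrm{if}\ \ \mult_oZ_E\le4s\ \ \textrm{and}\ \ n\le4.
\end{align}
In each case below we contradict (\ref{eqn:contact}). We shall often bound $c(Z)$ by a linear function, with non-negative coefficients, of multiplicities which range in a polytope. It then suffices to show that the function is at most $1$ at the maximal vertices.

\medskip
We start the proof of Theorem \ref{thm:good}. Suppose that it fails at a good point $p$. Take two general members of $\cM$, divide them by $m$, and mix them with small multiples of general hyperplane sections. We obtain effective $\bQ$-divisors $M_1,M_2\equiv H$ without common components and a divisorial valuation $v$ with $v(M_i)>A(v)$. This strict inequality survives a small monomial perturbation of $v$ on a smooth model. So we may assume that $v$ is centred at $p$, and at a closed point of the blow-up of the line through $p$ if there is one.

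Set $u=v(\fm_p)$, and let $W\subset\fm_p/\fm_p^2$ consist of the linear parts of the functions of value $>2u$. There are three cases.
\begin{itemize}
\item[(A)]
There is a line $\ell\ni p$ with $v(I_\ell)>u$.
\item[(B)]
There is no such line and $\dim W=2$.
\item[(C)]
There is no such line and $\dim W\le1$.
\end{itemize}

When we blow up a line or a conic $B\ni p$, we use the following notation. Let $\mu=\mult_BM_i$, $s=2-\mu$, $\theta=\mu-1$, and let $e$ be the coefficient of $B$ in $M_1\cdot M_2$. We keep the letters $M_i$ for the strict transforms $M_i\equiv H-\mu E$ and $Z$ for their intersection. The centre of $v$ on $Y$ is $o$, and $f$ is the fibre over $p$. Then
\begin{align*}
0\le N:=L\cdot Z=12-2\mu\deg B-2\mu^2.
\end{align*}
Thus $\mu\le2$ before the mixing, and $s>0$ after it. On $Y$ we have $v(M_i)>A(v)-(1-s)v(E)$, so Lemma \ref{lem:local} applies. Write $Z_E=e_ff+Z_h$ with $f\not\subset Z_h$, and $h=Z_h\cdot f=e-\mu^2$. Set $c_f=c(f)$ and $c_h=c(Z_h)/h$ when $h>0$. The pair $(E,f+Z_h/h)$ is log canonical at $o$ by inversion of adjunction. Hence Lemma \ref{lem:local}(\ref{itm:mult}), (\ref{itm:lct}) give
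\begin{align}\label{eqn:three}
4sc_h+4c_E\le1,\qquad4sc_f+4c_E\le1,\qquad4s_0(c_h+c_f)\le1.
\end{align}
The same holds for any part of $Z_h$ in place of $Z_h$.

\begin{lemma}\label{lem:B}
$v$ is not in the case \textup{(B)}.
\end{lemma}

\begin{proof}
Choose coordinates with $v(x)=u$ and $v(y),v(z)>2u$. The ideal $\fb=(x^3,y,z)$ has value $>2u$. The tangent line to the scheme defined by $\fb$ is not in $X$, since we are not in (A). As $X$ is cut out by quadrics, this scheme spans a plane $\Pi$, and $X\cap\Pi$ contains no line. Indeed, such a line would force $X$ to contain the tangent line or $\Pi$. So $X\cap\Pi$ is finite or a smooth conic $q$.

Let $S$ be a general hyperplane section containing $\Pi$. It is smooth at $p$ and $v(S)>2u$. Let $e$ be the coefficient of $q$ in $M_1\cdot M_2$, with $e=0$ if there is no conic. Apply Lemma \ref{lem:local} on $X$ to $S$, with $s=1$ and $j=2$. We have $n\le12-2e$. If $e\le4$, then
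\begin{align*}
c(M_1\cdot M_2)\le e/4+(12-3e)/12=1.
\end{align*}
Hence $q$ exists and $e>4$.

Blow up $q$. We have $v(E)>2u$, and after a further perturbation $o$ is a closed point. $M_1|_E$ has class $\mu\sigma+2f$, or $\mu\sigma+(2+\mu)f$ if $q$ is special. Lemma \ref{lem:local}(\ref{itm:maximal}) with $j=2$ rules out $\mu\le1$. If $q$ is not special, then $L|_E=\sigma+2f$ on $\bP^1\times\bP^1$. So $2h\le N$, which means $e\le6-2\mu<4$, a contradiction.

Therefore $q$ is special and $p$ lies on no line. Then $f$ meets no flopping curve, so every component $\Gamma\ni o$ of $Z'$ has $E\cdot\Gamma\le2L\cdot\Gamma$. Also $n\le H\cdot Z'=12-2e$. With $L|_E=\sigma+3f$ on $\bF_2$, we obtain
\begin{align*}
h>h_0:=4-\mu^2,\qquad n\le2(h_0+2-h),\qquad h+e_f+n/2\le N=6-8\theta-2\theta^2.
\end{align*}
Set $r=N-h_0=3-6\theta-\theta^2$. The triple $(h,e_f,n)$ is dominated by a convex combination of $(h_0,r,0)$, $(h_0,0,2r)$ and $(N,0,0)$. For $\theta\le1/8$ we have $r\ge2$, and the last point may be replaced with $(h_0+2,r-2,0)$. We check $hc_h+e_fc_f+nc_E\le1$ at these points.

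At the first point it follows from (\ref{eqn:three}) and $h_0,r\le4s$. At the second, we use (\ref{eqn:three}) and $(4+8s)c_E\le1$ from Lemma \ref{lem:local}(\ref{itm:tangent}). Since $h_0/s=3+\theta$, we need $2r\le3+\theta+s(1+2s)=6-4\theta+2\theta^2$, which holds.

For the third point we use Lemma \ref{lem:local}(\ref{itm:psi}) with $j=2$ and $d=\mu$. If $\theta\le1/8$, take $b=3+\theta$, so $\psi=8(3+\theta)/(2+\theta)^2$. The value is at most
\begin{align*}
\frac{r-2}{4s}+\frac{4+4\theta}{\psi s},
\end{align*}
and this is $\le1$ because $1-7\theta-5\theta^2-\theta^3\ge0$. If $1/8\le\theta\le3/7$, we compute $M_1\cdot E\cdot F=10s$ and $F\cdot f=3$ on $Y^+$, where $F$ is nef. So we may take $b=10s/3$. Then $\psi s\ge N$ amounts to
\begin{align*}
100\theta^4-151\theta^2+76\theta-7\ge0.
\end{align*}
The left-hand side is concave on the interval and positive at both ends. If $\theta\ge3/7$, then $N\le4s$ and (\ref{eqn:three}) suffices.
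\end{proof}

\begin{lemma}\label{lem:C}
In the case \textup{(C)}, $p$ lies on a line $\ell$. If $M_1\cdot M_2=e\ell+Z''$ with $\ell\not\subset Z''$, then $e>4$ and $e+\mult_pZ''>8$.
\end{lemma}

\begin{proof}
We work on $X$ with $T=A(v)$, and set $e=0$ if there is no line through $p$. Project by two general coordinates, whose span meets $W$ trivially. Write $V(\bar v)=u\beta$, so $\beta\ge u$. No smooth curve in the plane has value $>2u$. The formula expressing thinness as the integral of multiplicity against skewness \cite[Section 3.6]{FJ} gives
\begin{align*}
A(\bar v)\ge\max\{u+\beta,\,2\beta-u\}\ge3\beta/2.
\end{align*}
Set $c_0=1/(uT^2\vol v)$, so $c(\Gamma)\le c_0\mult_p\Gamma$ for every curve. By Lemma \ref{lem:volume}, $T^2\vol v\ge4A(\bar v)/(u\beta)$, whence $6c_0\le1$. Since $v(I_\ell)=u$, the image of $\ell$ has value $u$. Thus (\ref{eqn:project}) gives $4c(\ell)+4c_0\le1$, and in particular $8c(\ell)\le1$.

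The section of $X$ by its tangent space at $p$ is supported on $p$ and the lines through $p$. So $m'':=\mult_pZ''\le6-e/2$. If $e\le4$, then $c(M_1\cdot M_2)\le e/4+(6-3e/2)/6=1$. Hence $e>4>m''$, and $1<c(M_1\cdot M_2)\le m''/4+(e-m'')/8$.
\end{proof}

From now on we are in the case (A) or (C), and we blow up the unique line $\ell\ni p$. We have
\begin{align*}
M_1|_E=\mu\sigma+(1+\mu)f,\qquad L|_E=\sigma+2f,\qquad N=10s-2s^2.
\end{align*}
The fibre $f$ meets no flopping curve. So a component $\Gamma$ of $Z'$ meeting $f$ has $F\cdot\Gamma\ge0$, that is, $L\cdot\Gamma\ge E\cdot\Gamma$ and $H\cdot\Gamma\ge2E\cdot\Gamma$. Let $n_f\ge n$ be the part of $Z'\cdot E$ supported on $f$. Write $h=e_\sigma+h'$, where $e_\sigma$ is the coefficient of $\sigma$. Then
\begin{align}\label{eqn:degree}
e_\sigma+2h'+e_f+n_f\le N,\qquad e+2n_f\le12.
\end{align}
In the case (C) we have $n_f\ge\mult_pZ''$, so Lemma \ref{lem:C} gives
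\begin{align}\label{eqn:caseC}
h>4-\mu^2,\qquad n_f<4,\qquad h'+e_f<4-2\mu-\mu^2.
\end{align}

\begin{lemma}\label{lem:large}
$\mu<1$.
\end{lemma}

\begin{proof}
Suppose that $s\le1$. Then $N\le4+4s$ and $\mult_oZ_E+n\le N$. We claim that $n\le4$. In (C) this is in (\ref{eqn:caseC}). In (A), Lemma \ref{lem:local}(\ref{itm:tangent}) gives $(4+4s)c_E\le1$. If $n>4$, then $t:=\mult_oZ_E<4s$ and
\begin{align*}
c(Z)\le\frac{t}{4s}+\frac{n-t/s}{4+4s}\le1,
\end{align*}
which proves the claim. By (\ref{eqn:four}), the vertices with $n=4$ below need no check. On $Y^+$ we have $M_i\equiv sL+\theta F$, so
\begin{align}\label{eqn:fibre}
M_1\cdot M_2\cdot F=5s^2,\qquad M_1\cdot E\cdot F=5s,\qquad F\cdot\sigma=1,\qquad F\cdot f=2.
\end{align}

Suppose first that $s\le4/5$. Let $\Phi\ni o$ be the member of the pencil on $E$. It is integral of arithmetic genus one with $L\cdot\Phi=5$, so it has at worst a node or a cusp. Write $Z_E=e_\Phi\Phi+C$ with $\Phi\not\subset C$, and $t=\mult_oC$. By (\ref{eqn:fibre}),
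\begin{align*}
t\le(C\cdot\Phi)_o\le5s^2\le4s,\qquad t+5e_\Phi+n\le N.
\end{align*}
Fix $C$ and vary $(e_\Phi,n)$. The vertices with $e_\Phi=0$ are covered by (\ref{eqn:four}). There remains $(e_\Phi,n)=((N-t)/5,0)$, where we use Lemma \ref{lem:local}(\ref{itm:lct}). If $\Phi$ is smooth at $o$, then $(E,Z_E/4s)$ is log canonical by inversion of adjunction. Otherwise $t\le5s^2/2$ and
\begin{align*}
1/\lct_o(E,Z_E)\le\tfrac{6}{25}(N-t)+t\le\tfrac{12}{5}s+\tfrac{71}{50}s^2\le4s.
\end{align*}

Suppose next that $s>4/5$, so $\theta<1/5$. Let $b'$ and $b''$ be the coefficients of $f$ and $\sigma$ in $M_1|_E$. Intersecting the residual part with $\sigma$ gives $b''\ge b'-1$, and (\ref{eqn:fibre}) gives $2b'+b''\le5s$. Hence $b'\le2-\theta$. Lemma \ref{lem:local}(\ref{itm:psi}) applies with $j=1$, $b=2-\theta$, $d=1+\theta$ and
\begin{align*}
\psi=4+\frac{4(1-3\theta+\theta^2)}{(1-\theta)^2}\ge\frac{13}{2}.
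\end{align*}
The tuple $(e_\sigma,h',e_f,n)$ satisfies $e_\sigma+2h'+e_f+n\le N$, $e_\sigma+2e_f\le5s^2$ and $n\le4$. We list the non-zero entries of the possible maximal vertices with $n<4$.
\begin{itemize}
\item
$h'=N/2$, or $(e_\sigma,h')=(5s^2,5s-\frac{7}{2}s^2)$. Here $e_\sigma+h'\le\frac{13}{2}s\le\psi s$.
\item
$(e_f,h')=(\frac{5}{2}s^2,5s-\frac{9}{4}s^2)$. Both entries are $\le4s$, and (\ref{eqn:three}) applies.
\item
$(e_f,n)$ with $e_f=\frac{5}{2}s^2$. Here (\ref{eqn:four}) applies.
\item
$(e_\sigma,n)=(5s^2,10s-7s^2)$. The value is at most $n/4+(5s-n)/\psi$.
\end{itemize}
In the last case we need $(\psi-4)(4-n)\ge4(5s-4)$. Since $4-n=1-4\theta+7\theta^2$, this follows from
\begin{align*}
(1-3\theta+\theta^2)(1-4\theta+7\theta^2)-(1-5\theta)(1-\theta)^2=\theta^2(9-20\theta+7\theta^2)\ge0.
\end{align*}
Thus $c(Z)\le1$ in all cases, contrary to (\ref{eqn:contact}).
\end{proof}

\begin{lemma}\label{lem:small}
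$\mu\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\mu<1$, so $s>1$. Lemma \ref{lem:local}(\ref{itm:maximal}) with $j=1$ excludes (A), and (\ref{eqn:caseC}) holds. Set $r=4-2\mu-\mu^2\le2s$. If $o\notin\sigma$, then $\mult_oZ_E\le h'+e_f<r$ and (\ref{eqn:four}) applies. So $o\in\sigma$.

We claim that $c(Z')\le n'c_E$ for some $n'\le n$ such that
\begin{align*}
\textrm{either}\quad n'\le4\ \ \textrm{and}\ \ 8c_E\le1,\qquad\textrm{or}\quad n'\le8/3.
\end{align*}
If $v(\fm_o)<v(E)$, the former holds for $n'=n$ by Lemma \ref{lem:local}(\ref{itm:tangent}). Otherwise take $n'=\mult_oZ'$, as in Lemma \ref{lem:local}(\ref{itm:out}). Let $\Gamma\ni o$ be a component of $Z'$. If it is not in the fibre through $o$, then $F\cdot\Gamma\ge\mult_o\Gamma$. If it is in this fibre, then $L\cdot\Gamma\ge2\mult_o\Gamma$, because the fibre is a smooth quintic del Pezzo surface, cut out by quadrics, with no line through $o$. As $H=2E+F=E+L$, we have $H\cdot\Gamma\ge3\mult_o\Gamma$ in both cases. Thus $3n'\le12-e<8$, as claimed.

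Lemma \ref{lem:local}(\ref{itm:psi}) with $j=1$, $b=1+\mu$ and $d=b/2$ gives $c_h\le\mu/(8s)$, by a limit if $\mu=0$. It suffices to bound $hc_h+e_fc_f+n'c_E$ for $h=N-e_f-n'$, where $e_f\in\{0,r\}$ and $n'$ is $0$ or its upper bound. We use (\ref{eqn:three}) in each case.

For $n'=0$, the values at $e_f=0$ and $e_f=r$ are at most
\begin{align*}
\frac{N\mu}{8s}=\frac{\mu(3+\mu)}{4}\le1,\qquad
\frac{r}{4}+\frac{(N-2r)\mu}{8s}=1-\frac{\mu(2+\mu)}{4}\Bigl(1-\frac{1}{s}\Bigr)\le1.
\end{align*}
For $n'=4$ with $8c_E\le1$, the value is at most
\begin{align*}
\frac{e_f}{4s}+\frac{4-e_f/s}{8}+\frac{(N-4-e_f)\mu}{8s}=1-\frac{(1-\mu)(2r-e_f)}{8s}\le1.
\end{align*}
For $n'=8/3$, we have $e_f\le8s/3$ and $\mu\le1/s$. The value is at most
\begin{align*}
\frac{2}{3}+\Bigl(N-\frac{8}{3}-\frac{8s}{3}\Bigr)\frac{1}{8s^2}=1-\frac{(s-1)(7s-4)}{12s^2}\le1.
\end{align*}
This contradicts (\ref{eqn:contact}).
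\end{proof}

Lemmata \ref{lem:large} and \ref{lem:small} are incompatible, which proves Theorem \ref{thm:good}. With Lemma \ref{lem:Xi}, it gives Theorem \ref{thm:main}(\ref{itm:main:lc}).

We deduce Theorem \ref{thm:main}(\ref{itm:main:cyl}) by the standard argument found in \cite[Section 2]{CPPZ}. Let $U\times\bA^1\subset X$ be a cylinder, and $\cM\subset|mH|$ the strict transform of a very ample system on a projective completion $\bar U$. Take a resolution $X'\to X$ of the map to $\bar U$ which is isomorphic over the cylinder. A general fibre $\Gamma\simeq\bP^1$ of $X'\to\bar U$ meets the complement of the cylinder transversally at one point, on a prime divisor $G$. The strict transform $\cM'$ satisfies $(K_{X'}+\frac{1}{m}\cM')\cdot\Gamma=-2$, whereas $K_X+\frac{1}{m}\cM\equiv0$. So $G$ is exceptional over $X$ with discrepancy $-2$ for $(X,\frac{1}{m}\cM)$. Its centre lies in $\Xi$ by (\ref{itm:main:lc}).

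\begin{remark}
Log canonicity in Theorem \ref{thm:good} cannot be improved to Kawamata log terminality, since the pencil $|F|$ attached to a line consists of hyperplane sections singular along that line.
\end{remark}

\end{document}
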